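\documentclass[aps,prl,preprint]{revtex4}

\usepackage{amsmath,amssymb,bm}

\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bi}{{\bm i}}
\newcommand{\TE}{\mathcal T}
\newcommand{\GC}{\mathcal F}
\newcommand{\TEdo}{\TE^{\mathrm{do}}}
\newcommand{\GCdo}{\GC^{\mathrm{do}}}
\newcommand{\pdo}{p^{\mathrm{do}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transfer entropy and Granger causality differ only by physical causation in large networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\emph{Granger causality} and \emph{transfer entropy} are standard measures of directed influence between time series. They are equivalent for Gaussian variables, and both can be produced by unobserved common input in the absence of any physical influence. Here we show that in large networks the discrepancy between them is free of this confounding. We consider a few noisy recorded units, each receiving $N$ weak random connections from a hidden nonlinear system of which only a Lipschitz bound is assumed. Both measures are then on the scale $1/N$, and so is their bias due to common input. We prove that twice the transfer entropy minus the Granger causality is non-negative, and equal to its value in a randomized experiment on the source, up to an error $N^{-3/2}$ times logarithms. For units acting through a saturating nonlinearity and random outgoing connections, this difference is comparable to the entire causal effect, and the response to an intervention can be read off from a regression on passive data.
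\end{abstract}

\maketitle

Whether one part of a system acts on another is a question that must often be answered from passive recordings. Two widely used tools are Wiener--Granger causality (G-causality) $\GC$ \cite{Wiener,Granger,Geweke}, which measures how far the past of $\bY$ improves the linear prediction of $\bX$, and transfer entropy $\TE$ \cite{Schreiber}, which measures how much information that past supplies. Barnett, Barrett and Seth \cite{BBS} proved that $\GC=2\TE$ for Gaussian variables. They asked how this identity breaks down without Gaussianity, and they cautioned that establishing a physical influence requires an intervention \cite{Pearl}. These two matters have since been pursued separately. The equivalence has been extended to some other parametric families \cite{HS}, recast in terms of likelihood ratios \cite{BB}, and recovered approximately for spike trains \cite{Tian}. Meanwhile transfer entropy has been sharply distinguished from causal effect \cite{AyPolani,Lizier,Janzing}, and unrecorded common input remains a basic obstacle to the use of either measure \cite{Elvira}.

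In this Letter we show that in large networks the equivalence breaks down only through physical causation. Let $\TEdo$ and $\GCdo$ be the two measures in an experiment which overwrites $\bY$ with an independent recording of itself, and so removes all confounding. Our central result, eq.~\eqref{eq:main}, is that $2\TE-\GC=2\TEdo-\GCdo\ge0$ to leading order, although $\TE$ and $\GC$ are each confounded at that order. No model of the hidden system is required. We then show that in neural networks the whole causal effect can be recovered in this way, eqs.~\eqref{eq:compare} and \eqref{eq:regress}, and that for stable networks the central result extends to stationary processes with infinitely many lags, eq.~\eqref{eq:stat}.

Several earlier ideas underlie the argument. That nonlinearity can separate connections from common input goes back at least to Nykamp \cite{Nykamp}, and it identifies causal models whose confounded errors are assumed to be Gaussian \cite{LiShenPan}. Cavity calculations for random networks find that the fields received by two units are jointly Gaussian up to a response term \cite{ClarkAbbott,Clark,Wakhloo}; Ref.~\cite{Wakhloo} uses this to infer synapses from high-frequency correlations. Those derivations concern correlation functions and are not rigorous. Equations \eqref{eq:expand} and \eqref{eq:response} below prove a version of that picture for whole densities and general hidden systems. On the mathematical side, typical projections of high-dimensional vectors are nearly Gaussian \cite{Sudakov}, and Bobkov, Chistyakov and G\"otze \cite{BCG} obtained the rate $(\ln N)/N$ in Kolmogorov distance under a Poincar\'e inequality. We borrow their use of higher-order concentration in the weights, together with the use of independent replicas as in \cite{Reeves}.

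\bigskip

We write $|\cdot|$ for the Euclidean norm of a vector, or of the array of entries of a matrix or tensor, and $\|W\|_l=(\E|W|^l)^{1/l}$. The centered Gaussian density with covariance $C$ is denoted by $\gamma_C$.

Suppose that $m$ units are recorded at times $t=1,\dots,n$. We index the $d=mn$ recorded values by $i=(a,t)$, put $\eps=N^{-1/2}$, and assume that
\begin{equation}
\begin{split}
U_{at}&=\eps\, g_a\cdot\xi_{at}(r,\zeta)+\eps f_{at}(r,\zeta)+\sigma\eta_{at},\\
r_{at}&=\phi_{at}(U_{a1},\dots,U_{at})\in[-1,1].
\end{split}\label{eq:model}
\end{equation}
The recorded units act on the network through their \emph{outputs} $r$, and the $\phi_{at}$ are arbitrary measurable functions. The vector $\xi_{at}\in\R^N$ lists the activities of the $N$ sources of unit $a$, and $g_a\in\R^N$ lists their weights. The scalar $f_{at}$ represents any further weak input. Both $\xi_{at}$ and $f_{at}$ may depend on the outputs before time $t$ and on the hidden noise $\zeta$, which has any finite dimension.

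The vectors $\zeta$, $\eta$ and $g_a$ are independent and standard Gaussian. The weights are drawn once and then held fixed, and all causality measures refer to the law of $U$ for the given weights. Our only assumption on the hidden system is that \emph{each $(\xi_{at},f_{at})$ is a $K$-Lipschitz function of $(r,\zeta)$, specified independently of the weights $g_a$}.

For example, let hidden potentials obey $z_{t+1}=J\tanh z_t+J'r_t+\zeta_t$, with arbitrary matrices $J$ and $J'$ and a fixed initial state, and let $\xi_{at}$ consist of $\tanh z_{t-1}$ and $r_{t-1}$. Then
\[
K\le(2+\|J'\|_{\mathrm{op}})\sum_{j=0}^{n-1}\|J\|_{\mathrm{op}}^{\,j},
\]
whatever the number of hidden units. This is bounded uniformly in $n$ if $\|J\|_{\mathrm{op}}<1$. It grows at most exponentially in $n$ for chaotic random networks \cite{SCS}.

Fix $\Lambda\ge\max(2,m,n,K,\sigma,1/\sigma,\ln N)$. Throughout, $A=O(B)$ means that $|A|\le\Lambda^cB$ for an \emph{absolute} constant $c$, and we assume $N\ge\Lambda^{c_0}$ for a sufficiently large absolute constant $c_0$. For fixed $m,n,K,\sigma$ the notation thus hides only a power of $\ln N$, but all these parameters may grow as a small power of $N$. We call a quantity \emph{negligible} if it is $O(\eps^{10})$. A statement holds \emph{typically} if it fails with probability at most $e^{-\Lambda}$ over the weights. By adjusting $c$ and $c_0$, each individual estimate below may be made to fail with probability at most $e^{-100\Lambda}$, so that the estimates can be combined.

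Split the recorded units into groups $\bX,\bY,\bZ$, the last possibly empty, and let a superscript minus denote the history at times $1,\dots,n-1$. As in \cite{BBS,Geweke}, the two measures from $\bY$ to $\bX$ given $\bZ$ are
\begin{align}
\GC&=\ln\frac{\det\Gamma(\bX_n\,|\,\bX^-,\bZ^-)}{\det\Gamma(\bX_n\,|\,\bX^-,\bY^-,\bZ^-)},\label{eq:gc}\\
\TE&=H(\bX_n\,|\,\bX^-,\bZ^-)-H(\bX_n\,|\,\bX^-,\bY^-,\bZ^-),\label{eq:te}
\end{align}
where $\Gamma$ is the residual covariance of the least squares regression with a constant term, and $H$ is differential entropy.

In the \emph{randomized experiment}, the trajectory of $\bY$ is replaced by its trajectory from an independent run with the same weights. The corresponding outputs are fed to the network, while $\bX$ and $\bZ$ obey \eqref{eq:model}. We denote the resulting values of \eqref{eq:gc} and \eqref{eq:te} by $\GCdo$ and $\TEdo$. Since the imposed $\bY$ shares no cause with anything else, $\TEdo$ measures physical influence, in the spirit of the information flow of Ay and Polani \cite{AyPolani}.

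\bigskip

We first determine the law of the recorded values when all outputs are clamped. Stack the weights into $g\in\R^{mN}$ and regard $\xi_{at}$ as a vector supported on the block of unit $a$. Then $\xi_i\cdot\xi_j=0$ whenever $i$ and $j$ belong to different units. Subtract from $\xi_i$ and $f_i$ their means at $r=0$, and from $U_i$ the corresponding constant $b_i$. This translates the arguments of $\phi$ by an amount depending on $g$, which is harmless because none of our exceptional events will involve $\phi$.

Typically $|g|\le2\sqrt{mN}$. In that case, whatever the outputs, $U_i$ is within $O(1)$ of a centered $O(1)$-Lipschitz function of $(\zeta,\eta)$. By Gaussian concentration we may therefore fix a box $\cB=[-\rho,\rho]^d$, with $\rho=O(1)$, outside which $1+|u|^4$ has negligible integral under every law considered below.

With the outputs clamped at $r$, the density of $U$ is
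\[
p^r(u)=\E_\zeta\,\gamma_{\sigma^2I}(w),\qquad w_i=u_i-\eps g\cdot\xi_i-\eps f_i .
\]
Define
\begin{equation}
\begin{gathered}
\Omega_{ij}=\sigma^2\delta_{ij}+\eps^2\xi_i\cdot\xi_j,\qquad
\Sigma=\E_\zeta\Omega\big|_{r=0},\qquad V(r)=\E_\zeta\Omega-\Sigma,\\
\mu_i(r)=\eps\,\E_\zeta[g\cdot\xi_i+f_i],\qquad
G_{ij}=\eps^2\,\E_\zeta\big[(g\cdot\xi_i)(g\cdot\xi_j)-\xi_i\cdot\xi_j\big]\big|_{r=0}.
\end{gathered}\label{eq:defs}
\end{equation}
Our reference density is $q=\gamma_\Sigma$, under which different units are independent. For $\bi=(i_1,\dots,i_k)$ let $H_\bi=(-1)^k\partial_\bi q/q$. We claim that \emph{typically, for all $r\in[-1,1]^d$ and $u\in\cB$, the coefficients $\mu,V,G$ are $O(\eps)$ and}
\begin{equation}
\frac{p^r(u)}{q(u)}=1+\sum_i\mu_i(r)H_i(u)+\frac12\sum_{i,j}\big[V_{ij}(r)+G_{ij}\big]H_{ij}(u)+O(\eps^2).\label{eq:expand}
\end{equation}
Since $V$ is block diagonal, common input enters only through $G$. At order $\eps$ it contributes a quadratic polynomial which does not depend on $r$.

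The proof rests on Pisier's inequality \cite{Pisier}: if $\Phi$ is a locally Lipschitz function of a standard Gaussian vector, with values in a Euclidean space, then
\begin{equation}
\|\Phi-\E\Phi\|_l\le c\sqrt l\,\|\nabla\Phi\|_l,\qquad l\ge2.\label{eq:pisier}
\end{equation}
We apply it first in $\zeta$. The Lipschitz bound gives $|\E\xi_i|+|\E f_i|=O(1)$ for every $r$. Hence, for unit vectors $x$ and all $l\ge2$,
\begin{equation}
\begin{gathered}
\|x\cdot\xi_i\|_l+\|f_i\|_l=O(\sqrt l),\qquad \|\xi_i\|_l=O(\sqrt{lN}),\\
\|\xi_i\cdot\xi_j-\E\,\xi_i\cdot\xi_j\|_l+\|\xi_i\cdot\xi_j'\|_l=O(l\sqrt N),
\end{gathered}\label{eq:conc}
\end{equation}
where a prime denotes an independent copy. By the first bound and Cauchy--Schwarz, any random scalar or vector $W$ satisfies
\begin{equation}
|\E\,\xi_i\otimes W|=O(\|W\|_2).\label{eq:bessel}
\end{equation}

As $|\xi_i(r,\zeta)-\xi_i(0,\zeta)|=O(1)$, eq.~\eqref{eq:conc} gives $V=O(\eps)$. It also shows that $\theta=(\eps f,\Omega-\Sigma)$ has $\|\theta\|_l=O(l\eps)$ for all $l$. Any variable with such moments satisfies $\E e^{O(1)|\theta|}\le2$ when $c_0$ is large. We shall combine this with the comparison
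\begin{equation}
\gamma_C(u-z)\le\gamma_{C'}(u)\exp\big[O(1)(|C-C'|+|z|)\big],\label{eq:ratio}
\end{equation}
valid for $C,C'\succeq\sigma^2I$ when $|u|$ and the dimension are $O(1)$. It follows on writing out the two densities and using $\ln\det C'-\ln\det C\le\tr C^{-1}(C'-C)$.

It suffices to show that at each fixed $(u,r)$ the error in \eqref{eq:expand} has $L^l(g)$ norm $O(\eps^2)$, for even $l=O(1)$. Indeed, when $|g|\le2\sqrt{mN}$ the error is Lipschitz in $(u,r)$ with constant $e^{O(1)}$. It is therefore controlled by its values on a net of $e^{O(1)}$ points, chosen independently of $l$. Markov's inequality, with $l$ a large enough power of $\Lambda$, and a union bound then deal with all these points. The same argument gives $\mu=O(\eps)$.

Fix $(u,r)$, regard $\Phi=p^r(u)/q(u)$ as a function of $g$, and put $\xi_\bi=\xi_{i_1}\otimes\dots\otimes\xi_{i_k}$. Then
\begin{equation}
\nabla^k\Phi=(-\eps)^k\sum_\bi\E_\zeta\big[\xi_\bi\,\partial_\bi\gamma_{\sigma^2I}(w)\big]\big/q(u).\label{eq:grad}
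\end{equation}
Averaging over $g$ convolves two Gaussians, so that
\[
\E_g\nabla^k\Phi=\eps^k\sum_\bi\E_\zeta[\xi_\bi\,c_\bi(\theta)],\qquad
c_\bi(\theta)=(-1)^k\partial_\bi\gamma_\Omega(u-\eps f)/q(u).
\]
These tensors, divided by $k!$, are the coefficients of the Hermite expansion of $\Phi$ in $g$. By iterating \eqref{eq:pisier}, a Hermite term of degree $k\le3$ has $L^l$ norm at most $O(1)$ times the norm of its coefficient. We may thus discard coefficients of norm $O(\eps^2)$.

We have $c_\bi(0)=H_\bi(u)$. By \eqref{eq:ratio}, the first two derivatives of $c_\bi$ on the segment from $0$ to $\theta$ are at most $O(1)e^{O(1)|\theta|}$. Hence $\Delta_\bi=c_\bi(\theta)-H_\bi(u)$ has $\|\Delta_\bi\|_4=O(\eps)$, and for $k=0$ Taylor's formula gives
\[
\E_g\Phi=1+\eps\sum_i(\E f_i)H_i+\frac12\sum_{i,j}V_{ij}H_{ij}+O(\eps^2).
\]
For $k=1,2,3$, replacing $c_\bi(\theta)$ by $H_\bi(u)$ costs $O(\eps^2)$. For $k=1$ this follows from \eqref{eq:bessel}. For $k=2,3$ it follows from
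\[
|\E\,\xi_\bi\Delta_\bi|^2=\E\Big[\Delta_\bi\Delta_\bi'\prod_{j=1}^k\xi_{i_j}\cdot\xi'_{i_j}\Big]=O(\eps^2N^{k/2}).
\]
The term $k=1$ now supplies the rest of $\sum_i\mu_iH_i$.

For $k=2$, eq.~\eqref{eq:bessel} shows that $\E\,\xi_i\otimes\xi_j$ changes by only $O(1)$ when $r$ is set to zero. This term is therefore $\frac12\sum G_{ij}H_{ij}+O(\eps^2)$. Moreover $|\E\,\xi_i\otimes\xi_j|^2=\E[(\xi_i\cdot\xi_i')(\xi_j\cdot\xi_j')]=O(N)$, so that $G=O(\eps)$.

For $k=3$ we bound the third moments by slicing, as is familiar from convex geometry \cite{Eldan}. If $A$ is a matrix with $|A|=1$, then $\E|A\xi_j|^2=O(1)$ by \eqref{eq:conc}, and so $\var(\xi_{i_2}\cdot A\xi_{i_3})=O(1)$ by \eqref{eq:pisier}. By Cauchy--Schwarz, each of the $N$ nonzero slices of $\E[(\xi_{i_1}-\E\xi_{i_1})\otimes\xi_{i_2}\otimes\xi_{i_3}]$ along its first index has norm $O(1)$. Restoring the mean adds a tensor of norm $O(\sqrt N)$. Thus $|\E\xi_\bi|=O(\sqrt N)$, and the term $k=3$ is $O(\eps^3\sqrt N)=O(\eps^2)$.

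The sum of all Hermite terms of degree at least four has mean zero, as do its first three derivatives. By \eqref{eq:pisier} it remains only to show that $\|\nabla^4\Phi\|_l=O(\eps^2)$. Take $l$ independent copies $\zeta^\alpha$ of $\zeta$. Given these, the vector
\[
\big(\eps g\cdot\xi_i^\alpha+\eps f_i^\alpha+\sigma\eta_i^\alpha\big)_{i,\alpha},
\]
formed with a common $g$ and independent $\eta^\alpha$, is Gaussian. Its mean is $z=(\eps f^\alpha)_\alpha$, and its covariance $C$ has diagonal blocks $\Omega^\alpha$ and remaining entries $\eps^2\xi_i^\alpha\cdot\xi_j^\beta$. Put $\Theta=|z|+|C-I_l\otimes\Sigma|$. By \eqref{eq:conc}, $\|\Theta\|_j=O(j\eps)$ for all $j\ge2$.

Expand $(|\nabla^4\Phi|^2)^{l/2}$ using \eqref{eq:grad}. Each of the $l/2$ pairs of copies contributes four factors $\eps^2\xi_i^\alpha\cdot\xi_j^\beta$, so
\[
|\nabla^4\Phi|^l\le O(1)^l\,\E_{\zeta^1,\dots,\zeta^l}\Big[\Theta^{2l}\prod_{\alpha=1}^l(1+|w^\alpha|)^4\,\frac{\gamma_{\sigma^2I}(w^\alpha)}{q(u)}\Big].
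\]
The $g$-average of $\prod_\alpha\gamma_{\sigma^2I}(w^\alpha)$ is $\gamma_C(\bar u-z)$, where $\bar u=(u,\dots,u)$. By \eqref{eq:ratio} this is at most $q(u)^le^{O(1)\Theta}$. Under the law of $g$ tilted by this product, $(w^\alpha)_\alpha$ is Gaussian with mean $\sigma^2C^{-1}(\bar u-z)$ and covariance at most $\sigma^2I$. The polynomial factors therefore contribute at most $[O(1)(1+\Theta)]^{4l}$. Consequently
\[
\E_g|\nabla^4\Phi|^l\le O(1)^l\,\E\big[\Theta^{2l}e^{O(1)\Theta}\big]=O(\eps^2)^l,
\]
which completes the proof of \eqref{eq:expand}.

\bigskip

We now turn to the two causality measures. Let $\|\cdot\|$ be the norm of $L^2(q)$. Call a density $p$ \emph{nearly Gaussian with score $h$} if all its marginal densities are at most $e^{O(1)}$ and $p=q(1+\tilde h)+\omega$, where
\begin{equation}
\sup|\tilde h|=O(\eps),\qquad\|\tilde h-h\|=O(\eps^2),\qquad\int(1+|u|^2)|\omega|\,du=O(\eps^3).\label{eq:near}
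\end{equation}
For a set $A$ of coordinates, let $P_A$ denote conditional expectation given $A$ under $q$, and let a subscript $A$ denote a marginal. Then the relative entropy satisfies
\begin{equation}
D(p_A\,\|\,q_A)=\tfrac12\|P_Ah\|^2+O(\eps^3).\label{eq:kl}
\end{equation}
To see this, write the left side as $\int q_A\,\psi(p_A/q_A)$ with $\psi(x)=x\ln x-x+1$, and note that $p_A/q_A=1+P_A\tilde h+\omega_A/q_A$. For $x\ge0$ and $\frac12\le x_0\le\frac32$, convexity gives $|\psi(x)-\psi(x_0)|\le(2+\ln_+x)|x-x_0|$. Since $\ln_+(p_A/q_A)=O(1+|u_A|^2)$, deleting $\omega_A$ costs $O(\eps^3)$. The expansion $\psi(1+x)=x^2/2+O(|x|^3)$ then yields \eqref{eq:kl}.

Let
\[
A_1=(\bX_n,\bX^-,\bY^-,\bZ^-),\quad A_2=(\bX^-,\bY^-,\bZ^-),\quad A_3=(\bX_n,\bX^-,\bZ^-),\quad A_4=(\bX^-,\bZ^-).
\]
Because the units are independent under $q$, $\TE$ is the sum of the four corresponding relative entropies with signs $+,-,-,+$. Write $\Sigma=LL^\intercal$, with $L$ block diagonal across units and lower triangular in time. The innovations $e=L^{-1}u$ are independent standard Gaussians under $q$. In the basis of products of Hermite polynomials in $e$, the operator
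\[
\Pi=P_{A_1}-P_{A_2}-P_{A_3}+P_{A_4}
\]
is an orthogonal projection. It retains exactly those products over $A_1$ which involve at least one innovation from $\bX_n$ and at least one from $\bY^-$.

G-causality is unchanged on passing from $u$ to $e$. By \eqref{eq:near}, $e$ has covariance $I+B$ under $p$, where $B=O(\eps)$ and $B_{ij}=\E_q[h\,e_ie_j]+O(\eps^2)$ for $i\ne j$. Each determinant in \eqref{eq:gc} is a ratio of principal minors of $I+B$, and the minor on $A$ has logarithm $\tr B_A-\frac12\tr B_A^2+O(\eps^3)$. All terms cancel except the sum of $B_{ij}^2$ over $i\in\bX_n$ and $j\in\bY^-$. Let $Q$ be the projection onto the span of the corresponding products $e_ie_j$, which is the part of the range of $\Pi$ of degree two. We have shown that
\begin{equation}
2\TE=\|\Pi h\|^2+O(\eps^3),\qquad\GC=\|Qh\|^2+O(\eps^3).\label{eq:pyth}
\end{equation}

We apply this to the network. Given $\zeta$, the recursion \eqref{eq:model} is triangular, so the observed density is $p(u)=p^r(u)$ evaluated at $r=\phi(u)$. Its marginals are at most $e^{O(1)}$, because each coordinate has conditional density at most $1/\sigma$ given any set of earlier ones. Taking $\tilde h=p/q-1$ on $\cB$ and $\tilde h=0$ elsewhere, we see from \eqref{eq:expand} that $p$ is nearly Gaussian with score
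\begin{equation}
h=h_{\bX}+h_{\bY}+h_{\bZ}+\frac12\sum_{i,j}G_{ij}H_{ij}.\label{eq:score}
\end{equation}
Here
\[
h_{\bX}=\sum_{i\in\bX}\mu_i(\phi(u))H_i+\frac12\sum_{i,j\in\bX}V_{ij}(\phi(u))H_{ij},
\]
and likewise for $\bY$ and $\bZ$. The coefficients $\mu$ and $V$ involve outputs only before time $n$. Hence $h_{\bY}$ and $h_{\bZ}$ do not depend on $\bX_n$, and both $\Pi$ and $Q$ annihilate them. The last term of \eqref{eq:score} is a quadratic polynomial, so $\Pi-Q$ annihilates it. It follows that
\begin{equation}
2\TE-\GC=\|(\Pi-Q)h_{\bX}\|^2+O(\eps^3).\label{eq:gapobs}
\end{equation}

In the experiment the density is $\pdo(u)=p_{\bY}(u_{\bY})\,p^r_{\bX\bZ}(u_{\bX\bZ})$, again at $r=\phi(u)$. The first factor is nearly Gaussian with score $P_{\bY}h$. The proof of \eqref{eq:expand} applies unchanged to the second factor, with all sums restricted to $\bX$ and $\bZ$. Multiplying the two expansions on $\cB$, we find that $\pdo$ is nearly Gaussian with score
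\[
P_{\bY}h+h_{\bX}+h_{\bZ}+\frac12\sum_{i,j\notin\bY}G_{ij}H_{ij}.
\]
Every term other than $h_{\bX}$ is free either of $\bX_n$ or of $\bY$. Thus
\begin{equation}
2\TEdo=\|\Pi h_{\bX}\|^2+O(\eps^3),\qquad\GCdo=\|Qh_{\bX}\|^2+O(\eps^3).\label{eq:gapdo}
\end{equation}

Together, \eqref{eq:gapobs} and \eqref{eq:gapdo} give our central result. \emph{There are absolute constants $c,c_0$ such that for every network \eqref{eq:model} with $N\ge\Lambda^{c_0}$, with probability at least $1-e^{-\Lambda}$ over the weights and simultaneously for all output functions,}
\begin{gather}
\big|(2\TE-\GC)-(2\TEdo-\GCdo)\big|\le\Lambda^cN^{-3/2},\label{eq:main}\\
-\Lambda^cN^{-3/2}\le2\TE-\GC\le2\TEdo+\Lambda^cN^{-3/2}.\label{eq:cert}
\end{gather}
On the scale $1/N$ of \eqref{eq:pyth}, the equivalence can therefore fail in only one direction, and \emph{any excess of $\TE$ over $\GC/2$ is a lower bound on the physical influence $\TEdo$}. If the inputs of $\bX$ do not depend on the outputs of $\bY$, then $\Pi h_{\bX}=0$ and $\GC=2\TE+O(N^{-3/2})$. This holds however nonlinear the hidden system is, and whether or not $\bX$ acts on $\bY$.

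The confounding removed by the subtraction is of leading order. Take two units $X,Y$, with $n=2$, $\sigma=1$, $\xi_{Y1}=\xi_{X2}=\zeta\in\R^N$, $r_{Y1}=\operatorname{sign}Y_1$ and $f_{X2}=Wr_{Y1}$, all other $\xi_i$ and $f_i$ being zero. Then \eqref{eq:pyth} gives
\[
N\GC=\Big(\frac W{\sqrt\pi}+\frac\chi2\Big)^2+O(\eps),\qquad
N(2\TE-\GC)=\Big(\frac12-\frac1\pi\Big)W^2+O(\eps),
\]
where $\chi=\eps g_X\cdot g_Y$ is asymptotically standard Gaussian. Common input can create G-causality when $W=0$, or cancel it when $W\ne0$. It leaves the difference unchanged.

\bigskip

The linear part of a causal effect does not appear in \eqref{eq:gapobs}. Indeed, were the output linear in this example, the causal and common-input terms of the score would be multiples of the same function. In a neural network, however, the linear and nonlinear parts pass through the same synapses, and we next show that one determines the other.

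Let $\zeta=(\zeta_0,\dots,\zeta_{n-1})$ with $\zeta_s\in\R^N$, and suppose that the outputs reach the hidden units through random weights, being added to their noise:
\begin{equation}
\begin{gathered}
\xi_{at}=\Psi_{at}(\zeta_0,\zeta_1+y_1,\dots,\zeta_{t-1}+y_{t-1}),\\
y_s=\eps\sum_ar_{as}v_a,\qquad f_i=\sum_jW_{ij}r_j .
\end{gathered}\label{eq:neural}
\end{equation}
Here the $\Psi_{at}$ are $K$-Lipschitz. The outgoing weights $v_a\in\R^N$ are independent standard Gaussian vectors, drawn once like $g$. The direct couplings $W_{ij}$ are bounded by $K$ and vanish unless $j$ precedes $i$ in time. Typically $|v|\le2\sqrt{mN}$, so the preceding results apply. We claim that typically, uniformly in $r$,
\begin{equation}
\mu(r)=Rr+O(\eps^2),\qquad V(r)=O(\eps^2),\label{eq:response}
\end{equation}
where
\[
R_{i,as}=\eps W_{i,as}+\eps^2\,g\cdot\E\big[\partial\Psi_i(\zeta)/\partial\zeta_s\big]\,v_a .
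\]
Thus $R=O(\eps)$ is the \emph{physical response kernel}: the mean change in a recorded value per unit change in a clamped output, summed over all direct and hidden paths.

To prove \eqref{eq:response}, fix $r$ and write $y=\eps\Xi v$, where $\Xi$ has operator norm $O(1)$. When $v$ and $\zeta$ are both random, $\zeta+y$ has covariance $I+\eps^2\Xi\Xi^\intercal$. The perturbation has at most $mN$ nonzero eigenvalues $\lambda$, each $O(\eps^2)$. The $\chi^2$ divergence of $\zeta+y$ from $\zeta$ is therefore $\prod(1-\lambda^2)^{-1/2}-1=O(\eps^2)$. By Cauchy--Schwarz, for any scalar function $F$,
\begin{equation}
|\E F(\zeta+y)-\E F(\zeta)|^2=O(\eps^2)\var F(\zeta).\label{eq:chi}
\end{equation}

Let $\Phi(v)=\E_\zeta\Psi_i(\zeta+y)-\E[\nabla\Psi_i(\zeta)]\,y$. Recall that $\Psi_i$ has been centered, and note that $|\nabla\Psi_i|^2\le NK^2$. Applying \eqref{eq:chi} to projections of $\Psi_i$ gives $\E\Phi=O(\eps)$. Applying it to each entry of $\nabla\Psi_i$ gives $\E\nabla\Phi=O(\eps^2\sqrt N)=O(\eps)$. The second derivative of $\E_\zeta\Psi_i(\zeta+y)$ in $y$ is $\E_\zeta[\nabla\Psi_i(\zeta+y)\otimes\zeta]$, which has norm at most $K\sqrt N$ by Bessel's inequality. Hence $\nabla^2\Phi=O(\eps)$ everywhere. Two applications of \eqref{eq:pisier} now give $\|\Phi\|_l=O(l\eps)$. So $\mu_i-(Rr)_i=\eps g\cdot\Phi$ has $L^l(g,v)$ norm $O(\eps^2)$ for $l=O(1)$.

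Similarly, \eqref{eq:chi} with $F=\Psi_i\cdot\Psi_j$, whose variance is $O(N)$, gives $\E_vV_{ij}=O(\eps^2)$. The gradient of $V_{ij}$ in $v$ is $O(\eps^3(\sqrt N+|y|))$, so \eqref{eq:pisier} gives $\|V_{ij}\|_l=O(\eps^2)$. The net argument makes both bounds uniform in $r$, which proves \eqref{eq:response}.

Now let $X$ and $Y$ be single units, let $r_{Ys}=\phi(Y_s)$, and suppose that $\phi$ is not almost everywhere constant. Let $\phi_\perp(Y_s)$ be the residual of $\phi(Y_s)$ after regression on $1$ and $Y_s$ under $q$. It is nonzero because $\phi$ is bounded. By \eqref{eq:response} we may take as score
\begin{equation}
h=\sum_{i,j}H_iR_{ij}r_j+\frac12\sum_{i,j}G_{ij}H_{ij}.\label{eq:score2}
\end{equation}
With $\tau_s=(L^{-1}R)_{Xn,Ys}$, eqs.~\eqref{eq:gapobs} and \eqref{eq:gapdo} become
\[
2\TE-\GC=\var_q\sum_{s<n}\tau_s\phi_\perp(Y_s)+O(\eps^3),\qquad
2\TEdo=\var_q\sum_{s<n}\tau_s\phi(Y_s)+O(\eps^3).
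\]

Let $C$ be the correlation matrix of $\bY^-$ under $q$, with extreme eigenvalues $\lambda_-$ and $\lambda_+$. The normalized Hermite polynomials of degree $k\ge1$ in the $Y_s$ have covariance matrix $(C_{st}^k)_{s,t}$. By the Schur product theorem \cite{Horn} its eigenvalues also lie in $[\lambda_-,\lambda_+]$. Summing over $k$, the first variance above is at least $\lambda_-\sum\tau_s^2\var_q\phi_\perp(Y_s)$, and the second is at most $\lambda_+\sum\tau_s^2\var_q\phi(Y_s)$. Therefore, \emph{for networks of the form \eqref{eq:neural}, typically}
\begin{equation}
\nu\,\TEdo-O(\eps^3)\le\TE-\tfrac12\GC\le\TEdo+O(\eps^3),\qquad
\nu=\frac{\lambda_-}{\lambda_+}\min_{s<n}\frac{\var_q\phi_\perp(Y_s)}{\var_q\phi(Y_s)}>0.\label{eq:compare}
\end{equation}
The constant $\nu$ depends only on $\phi$ and the reference law of the source. Provided that it stays bounded below, \emph{the equivalence fails at leading order if and only if there is a physical influence at that order}. If the $Y_s$ are independent and identically distributed under $q$, the first inequality is an equality. For instance $\nu=1-2/\pi$ for a threshold at the mean.

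The kernel itself can also be recovered. Suppose that $\var_q\phi_\perp(Y_s)\ge1/\Lambda$ for all $s<n$, and consider the least squares regression under the \emph{observed} law,
\[
X_n=\text{const}+\sum_{s<n}a_sY_s+\sum_{s<n}\widehat R_s\,\phi(Y_s)+\text{residual}.
\]
By the eigenvalue bound just used, the covariance matrix of the regressors under $q$ has an inverse of size $O(1)$. It changes by $O(\eps)$ under $p$. By \eqref{eq:near}, the covariance of $X_n$ with any regressor under $p$ equals, up to $O(\eps^2)$, the covariance of $\E_q[hX_n\,|\,\bY^-]$ with that regressor under $q$.

Each term of \eqref{eq:score2} involves at most two units, and only those involving both $X$ and $Y$ give a nonconstant contribution to this conditional expectation. The common-input terms are linear in $Y$, and so are those describing the action of $X$ on $Y$. Since $\E_q[H_iu_j]=\delta_{ij}$, we obtain
\[
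\E_q[hX_n\,|\,\bY^-]=\sum_{s<n}R_{Xn,Ys}\,\phi(Y_s)+\text{an affine function of }\bY^- .
\]
Hence, typically,
\begin{equation}
\widehat R_s=R_{Xn,Ys}+O(1/N).\label{eq:regress}
\end{equation}
As $R$ is on the scale $N^{-1/2}$, \emph{the response to an intervention, with its sign and time course, is determined to leading order by $\phi$ and passive recordings of the two units alone}. The confounding is absorbed by the coefficients $a_s$.

\bigskip

Finally we pass to stationary processes and infinitely many lags. In the general model \eqref{eq:model}, let $t$ range over the integers and let $r_{at}=\phi_a(U_{at})$. Let the hidden noise be an independent standard Gaussian sequence $\zeta_t$ of dimension at most $e^\Lambda$. Suppose that $(\xi_{at},f_{at})$ is a time-invariant function of $(r_{t-j},\zeta_{t-j})_{j\ge1}$ with \emph{fading memory}, meaning that perturbing its arguments changes it by at most
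\[
K\sum_{j\ge1}\kappa^j\big(|\delta r_{t-j}|+|\delta\zeta_{t-j}|\big),\qquad\kappa=1-1/\Lambda .
\]
This covers the recurrent network above when $\|J\|_{\mathrm{op}}\le\kappa$. Let $U$ be any stationary solution for which the noise after each time is independent of everything up to that time. Let $\GC_\infty$ and $\TE_\infty$ be \eqref{eq:gc} and \eqref{eq:te} with infinite histories.

We compare these with the values $\GC$ and $\TE$ at time $n$ for the network started \emph{from rest}, that is, with $r_t=0$ and $\zeta_t=0$ for $t\le0$. We claim that \emph{for a suitable $n$, bounded by a fixed power of $\Lambda$, typically}
\begin{equation}
\TE_\infty=\TE+O(\eps^3),\qquad\GC_\infty=\GC+O(\eps^3).\label{eq:stat}
\end{equation}
\emph{Consequently \eqref{eq:main} and \eqref{eq:cert} hold for $2\TE_\infty-\GC_\infty$, the experiment being run for $n$ steps from rest.} Here $n$ may exceed $\Lambda$, which affects only the absolute constants.

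Condition on the past $S=(U_t,\zeta_t)_{t\le0}$. For fixed past noise, treat the past outputs as additional clamped variables. The proof of \eqref{eq:expand} is uniform in them: outputs more than $O(1)$ steps old have a negligible effect on either side, so a net of $e^{O(1)}$ points still suffices. Call $S$ \emph{good} if the resulting expansion holds for its past noise and $\sum_{j\ge0}\kappa^j|\zeta_{-j}|\le e^{100\Lambda}$. The past noise is independent of $g$. By Fubini's theorem and Markov's inequality, typically the rest state is good and bad $S$ have probability at most $\eps^{40}$. Given a good $S$, the next $n$ steps are nearly Gaussian, with a reference density $q$ and a score $h$ that depend on $S$.

We first show that the relevant part of $h$ forgets $S$. Let $M=\lceil200\Lambda^2\rceil$. Fading memory has two consequences. First, entries of $\Sigma$ and $G$ at times more than $M$ apart are negligible, and those of $V$ are $O(\eps^2)$. Indeed, resampling the noise that enters the earlier factor changes the later factor negligibly, and leaves a product of means. Second, entries of $b,\Sigma,G,\mu,V$ at times after $M$ change negligibly when a good $S$ is replaced by rest, or when outputs more than $M$ steps before those times are set to zero.

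By the first property, $\sigma^2I\preceq\Sigma\preceq\lambda I$, with $\lambda$ a power of $\Lambda$ chosen independently of $n$. Truncate the series $\Sigma^{-1}=\lambda^{-1}\sum_j(I-\Sigma/\lambda)^j$ after $100\Lambda\lambda/\sigma^2$ terms (cf.\ \cite{Demko}). Up to negligible errors, $\Sigma^{-1}$ is then banded with some width $M'\ge M$, and each entry is determined by entries of $\Sigma$ within $M'$ steps. Here $M'$ is a power of $\Lambda$, again independent of $n$. The same holds for the inverse of the submatrix $\Sigma_{<n}$ on times before $n$. We take $n=10M'$.

Let $\ell$ consist of the time-$n$ rows of $L^{-1}$. These are the time-$n$ rows of $\Sigma^{-1}$, each divided by the square root of its diagonal entry. The part of $h$ that involves the final innovations $e_n=\ell u$ is
\[
h_n=e_n\cdot\alpha+\tfrac12\tr\big[(e_ne_n^\intercal-I)\beta\big],
\]
where
\[
\alpha=\ell\mu+\ell(V+G)_{\cdot,<n}\,\Sigma_{<n}^{-1}u_{<n},\qquad\beta=\ell(V+G)\ell^\intercal .
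\]
Up to $O(\eps^2(1+|u|))$, then, $\alpha$ and $\beta$ are functions of the last $5M'$ recorded steps, and they are the same functions for every good $S$. The mean and covariance of those steps under $q$ also vary negligibly with $S$. The norms of $\Pi h=\Pi h_n$ and $Qh=Qh_n$ are determined by these data, since units are independent under $q$ and the affine projection of a function of some Gaussian variables involves only those variables. By \eqref{eq:pyth}, the conditional measures $\TE_S$ and $\GC_S$ therefore equal their values at rest up to $O(\eps^3)$.

It remains to remove the conditioning. Bad $S$ contribute negligibly to the averages below, by Cauchy--Schwarz, because predictive densities are bounded and the recent values, centered as at rest, have fourth moments $O(1)$. Let $A$ be either $A_2$ or $A_4$, and put $h_A=(P_{\bX_n,A}-P_A)h$. Let $\pi$ be the Gaussian predictive density for $\bX_n$ under which its innovations have mean $P_A\alpha_{\bX}$ and covariance $I+P_A\beta_{\bX\bX}$, everything being computed at rest from the last $5M'$ steps. Thus $\pi$ does not involve $S$.

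For every good $S$ we have $\pi/q(\bX_n|\bX^-)=1+h_A+O(\eps^2)$ on $\cB$. Expanding the logarithm to second order, and using that $\pi$ integrates to one, gives
\[
\E\Big[\ln\frac{\pi}{q(\bX_n|\bX^-)}\,\Big|\,S\Big]=\E_q[h\,h_A]-\tfrac12\|h_A\|^2+O(\eps^3)=\tfrac12\|h_A\|^2+O(\eps^3).
\]
By \eqref{eq:kl}, the true predictive density $p(\bX_n|A,S)$ gives the same value in place of $\pi$. Its expected relative entropy from $\pi$ is therefore $O(\eps^3)$, whence $H(\bX_n|A)-H(\bX_n|A,S)=O(\eps^3)$. The entropy given the infinite history lies between these two. So $\TE_\infty=\E\TE_S+O(\eps^3)$.

Likewise, given a good $S$, the best affine predictor of the innovations of $\bX_n$ from $A$ is within $O(\eps^2)$, in mean-square norm, of the affine projection of $\alpha_{\bX}$ under $q$. One fixed affine function of the recent steps therefore attains the mean conditional residual covariance $\E\Gamma_S$ up to $O(\eps^4)$. No affine function of the infinite history can do better than $\E\Gamma_S$. Hence the infinite-lag residual covariance is $\E\Gamma_S+O(\eps^4)$. In innovation units the covariances for $A_2$ and $A_4$ are $I+O(\eps)$ and differ by $O(\eps^2)$, so \eqref{eq:gc} is the trace of their difference up to $O(\eps^3)$. As the trace is linear, $\GC_\infty=\E\GC_S+O(\eps^3)$. This proves \eqref{eq:stat}.

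\bigskip

For large, weakly connected networks, eq.~\eqref{eq:main} answers the question of \cite{BBS} as to how the equivalence breaks down. A confounder reaches the recorded units through many weak paths, and summation makes its effect Gaussian. The output of a single unit retains its nonlinear form along every path it takes. Spurious transfer entropy is thus reproduced by G-causality, and only physical influence survives the subtraction. This gives a reason to compute both measures on the same data, since their difference admits a causal interpretation that neither has alone.

As regards assumptions, the hidden dynamics are very general, but the incoming weights and private noise of the recorded units are Gaussian, and the weights are independent of the hidden system. Strong shared inputs, and weights tuned to the hidden activity, are not covered. Chaotic networks are covered for $n$ up to a small multiple of $\ln N$, while the stationary result requires fading memory. Our statements also concern population quantities. Effects of order $1/N$ call for many more than $N$ samples, as G-causality itself does at this coupling strength, and we have not analyzed estimators. Where the output function is known, however, eq.~\eqref{eq:regress} shows that no entropy need be estimated: the causal effect is a coefficient in an ordinary regression.

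\end{document}
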